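\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The exact minimax error of tail index estimation\\ with missing extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown number $r$ of the largest observations is missing from a heavy-tailed sample, and $n$ observations remain. We determine how accurately the tail index can then be estimated. Over von Mises classes with unknown second-order parameters $(\rho,C)$, the optimal relative error is asymptotically
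\[
\max\Big\{a_\rho\, C^{1/(2\rho+1)}\Big(\frac{\log\log n}{n}\Big)^{\rho/(2\rho+1)},\ b_\rho\, C\Big(\frac rn\Big)^{\rho}\Big\},
\]
with explicit constants $a_\rho$ and $b_\rho$. It is attained by a single estimator that uses none of $r$, $\rho$ and $C$. In particular, $n^{2\rho/(2\rho+1)}$ extremes can be lost at no first-order cost. The constant $a_\rho$ appears to be new even for complete samples. We also obtain the exact error for extreme quantiles, the optimal rate for estimating $r$, and a finite-sample bound that needs only regular variation. Non-consecutive deletions cost nothing more if their range is known, and make adaptation impossible if it is not.
\end{abstract}

\section{Introduction}

Inference about a heavy tail starts with the index $\gamma>0$ for which the survival function is regularly varying with exponent $-1/\gamma$. Given order statistics $X_{(1)}\ge X_{(2)}\ge\cdots$, the standard estimator of $\gamma$ is that of Hill \cite{Hill},
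\begin{equation}\label{e:hill}
\frac1k\sum_{j=1}^k j\log\frac{X_{(j)}}{X_{(j+1)}}.
\end{equation}
Each log-spacing in \eqref{e:hill} is multiplied by its rank. If an unknown number of the largest values was never recorded, as can happen with natural disasters, insurance claims and network degrees, then every rank is wrong and the estimator is biased.

Several remedies exist. Truncated Pareto-type tails are fitted in \cite{AMP,BFG}. Zou, Davis and Samorodnitsky \cite{ZDS} asked what can be done without the largest values, and estimated the index jointly with the number $r$ of missing extremes. This line was continued in \cite{XDS,BBMV}. Kang and Owada \cite{KO}, whose paper is our starting point, proposed layered Hill estimators, which use geometric clusters of points lying below the missing ones. These works give limit theorems for particular estimators along a suitable cut-off sequence. As far as we know, it has not been determined what the best possible accuracy is, how many extremes can be lost before it deteriorates, or whether it can be reached when neither $r$ nor the right cut-off is known.

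For complete samples the optimal rates are known. If the tail approaches a Pareto tail at a polynomial speed with exponent $\rho$, the minimax rate is $n^{-\rho/(2\rho+1)}$ \cite{HW}; see \cite{Drees} for risk bounds and \cite{Novak} for quantiles. The trimmed Hill estimator keeps this rate when a \emph{known} number $o(n^{2\rho/(2\rho+1)})$ of extremes is discarded \cite{BKS}. If $\rho$ is unknown, $n$ must be replaced by $n/\log\log n$ \cite{CK,BT}; see also \cite{LST}. The upper and lower bounds in \cite{CK,BT} match only up to constant factors.

This paper solves the problem with missing extremes, constants included. With $n$ observations present and $r$ missing, the optimal error for $\log\gamma$ over the classes $\F(\rho,C)$ of Definition \ref{d:class} is
\begin{equation}\label{e:psi}
\psi_n(r):=\max\Big\{\varphi_n,\ b_\rho C\Big(\frac rn\Big)^\rho\Big\},\qquad
\varphi_n:=a_\rho C^{\frac1{2\rho+1}}\Big(\frac{\log\log n}{n}\Big)^{\frac{\rho}{2\rho+1}},
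\end{equation}
where
\begin{equation}\label{e:ab}
a_\rho:=\Big(\frac{(\rho+1)(2\rho+1)}{\rho^2}\Big)^{\frac\rho{2\rho+1}},\qquad
b_\rho:=\min_{t>1}\Phi_\rho(t),\qquad \Phi_\rho(t):=\frac{t^{\rho+1}+1}{t-1}.
\end{equation}
One estimator has error at most $(1+\vep)\psi_n(r)$ with probability tending to one, for all $\rho$, $C$ and $r\le n/\log n$. No estimator achieves $(1-\vep)\psi_n(r)$ on an interval of values of $\rho$, however short, even if it is given $C$ and is given $r$ up to a factor $1-\vep$. Table \ref{t:const} lists some values of the constants.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
\hline\hline
$\rho$ & $1/2$ & $1$ & $2$\\ \hline
$a_\rho$ & $1.86$ & $1.82$ & $1.70$\\
$b_\rho$ & $3$ & $4.83$ & $8.44$\\
Extremes that can be lost at no cost & $n^{1/2}$ & $n^{2/3}$ & $n^{4/5}$\\
\hline\hline
\end{tabular}
\caption{The constants in \eqref{e:ab}, to two decimals.}\label{t:const}
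\end{table}

Here is the idea behind $b_\rho$. If $r$ is misjudged by $\Delta$, the rescaled spacing of true rank $tr$ is multiplied by $1+\Delta/(tr)$. Take $t$ times a local average of these spacings at rank $tr$, subtract the local average at rank $r$, and divide by $t-1$. This cancels $\Delta$ and leaves a bias of at most $\Phi_\rho(t)C(r/n)^\rho$. Conversely, the same perturbation turns one distribution of the class into another. Their values of $\log\gamma$ differ by almost $2b_\rho C(r/n)^\rho$, yet the data cannot tell them apart. When $r$ is small, a kernel average over many more spacings is better. We merge all these estimates by projecting successively onto intervals around them. Errors do not accumulate under this operation, which is why \eqref{e:psi} is a maximum and not a sum.

Several ingredients are borrowed. Successive projection is a form of Lepski's method \cite{Lepski}, close to the rule of intersecting confidence intervals in \cite{GN}. Sharp adaptive constants for pointwise estimation in white noise go back to \cite{LS,Tsy}. Kernel estimators of the tail index are due to \cite{CDM}, and their minimax role was studied in \cite{Drees}. The critical threshold $\sqrt{2\log\log n}$ for Lepski's rule appears in \cite{BT}.

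Section \ref{s:def} defines the model and the estimators. Section \ref{s:cons} gives a finite-sample bound and consistency, and Section \ref{s:exact} contains the main theorems. Section \ref{s:quant} treats the number and the size of the missing extremes, and Section \ref{s:pattern} treats non-consecutive deletions. The proofs are in Section \ref{s:proofs}.

The results have some limitations. The observations are assumed independent. The exact constants refer to the classes $\F(\rho,C)$ and to error bounds that hold with probability tending to one. The estimator attaining them involves a very slowly diverging sequence, so it is an asymptotic benchmark, and we report no simulations. The simpler estimator of Definition \ref{d:shell} has the optimal rate and an explicit guarantee at finite sample sizes.

Throughout, $\bar F=1-F$, $x_+=\max(x,0)$, and $\dist(\theta,I)$ is the distance from a point to an interval. We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if this ratio stays bounded away from $0$ and $\infty$.

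\section{Projection estimators}\label{s:def}

Let $X_1,\dots,X_N$ be independent positive random variables with distribution function $F$, and let $Q(u):=F^{\leftarrow}(1-u)$. We observe
\[
X_{(r+1)}\ge\dots\ge X_{(N)}.
\]
The number $n=N-r$ is known, but $N$ and $r$ are not. For given $n$, the law of the data is denoted by $\Pr_{F,r}$.

For points in $\mathbb R^d$ with a spherically symmetric density of tail exponent $\alpha$, as in \cite{KO}, the $X_i$ are the norms and $1/\gamma=\alpha-d$. The directions are then independent uniform noise. Our lower bounds hold for randomized estimators, so they also apply to estimators that use the geometry of the points.

\begin{definition}[Von Mises class]\label{d:class}
Fix $u_0\in(0,1]$ and a compact interval $\Gamma\subset(0,\infty)$ with non-empty interior. For $\rho,C>0$, let $\F(\rho,C)$ consist of those $F$ for which $\log Q$ is locally absolutely continuous on $(0,u_0)$ and, for some $\gamma=\gamma(F)\in\Gamma$,
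\[
g(u):=-u(\log Q)'(u)=\gamma\,(1+\eta(u)),\qquad |\eta(u)|\le Cu^\rho\quad\text{for a.e. }u<u_0.
\]
\end{definition}

We call $g$ the local index. Up to notation this is the condition used in \cite{BT,LST}. It covers the Fr\'echet, Burr and absolute Student laws, and it does not require $\eta$ to be regularly varying.

For a finite list of closed intervals, define the \emph{successive projection} $\Pi(I_1,\dots,I_q)$ as follows. Start at $0$, move to the nearest point of $I_1$, from there to the nearest point of $I_2$, and so on. Whenever an interval below is undefined, it is left out of the list.

\begin{definition}[Shell estimator]\label{d:shell}
Let $x\ge1$, and let $N_j$ be the number of observed values in $(e^j,e^{j+1}]$, $j\in\mathbb Z$. Call $j$ usable if $N_j,N_{j+1}>x$ and the largest observed value exceeds $e^{j+2}$. The estimator $\tilde\alpha$ of $1/\gamma$ is the successive projection onto
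\[
\tilde I_j:=\Big[2\log\frac{\sqrt{N_j}-\sqrt x}{\sqrt{N_{j+1}}+\sqrt x},\ 2\log\frac{\sqrt{N_j}+\sqrt x}{\sqrt{N_{j+1}}-\sqrt x}\Big],
\]
over usable $j$ in increasing order.
\end{definition}

This modifies the estimator of \cite{CK}. Tail counts, which are affected by missing extremes, are replaced by counts in shells, which are not.

The sharp estimator needs more preparation. Put
\[
\nu:=\lceil\log n\rceil,\qquad L:=\lceil(\log\log\nu)^{1/2}\rceil,\qquad \lambda:=\sqrt{2\log\nu}+3.
\]
Discard the $\nu$ largest observed values and call the rest $V_1\ge V_2\ge\cdots$. Thus $V_i=X_{(m+i)}$ with $m:=r+\nu$. Let $M_1$ and $M_2$ be the numbers of $V_i$ in $(V_1/e,V_1]$ and in $(V_1/e^2,V_1/e]$, and set
\begin{equation}\label{e:pilot}
\hat m:=\frac{M_1^2}{M_2-M_1},\qquad \hat r:=\hat m-\nu,\qquad \hat Z_i:=(\hat m+i)\log\frac{V_i}{V_{i+1}},
\end{equation}
with $\hat m:=\nu$ if $M_2\le M_1$. The formula for $\hat m$ sums a geometric series, as in the two-catch removal method \cite{SL}.

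\emph{Kernel intervals.} Let $\K:=\{\lceil e^{i/L}\rceil:1\le i\le L(\nu-2)\}$. For $k\in\K$, let $\beta_k$ be the point of $[1/L,L]$ nearest to $\log k/(2(\nu-\log k))$. Let $w_{k,i}$, $1\le i\le k$, be proportional to $1-(i/k)^{\beta_k}$ and sum to one. Define
\[
H_k:=\sum_{i=1}^k w_{k,i}\hat Z_i,\qquad \sigma_k^2:=\sum_{i=1}^kw_{k,i}^2,\qquad I_k:=\{y:|y-\log H_k|\le\lambda\sigma_k\}.
\]

\emph{Edge intervals.} The derivative of $\Phi_\beta$ has the sign of $t^\beta(\beta t-\beta-1)-1$. Hence $\Phi_\beta$ has a unique minimizer $t_\beta$, which is continuous in $\beta$ and lies in $(1+1/\beta,1+2/\beta)$. With $l:=\lceil e^{-L}\hat m\rceil$, define
\[
A(t):=\frac1l\sum_{i=1}^l\hat Z_{\lceil(t-1)\hat m\rceil+i},\qquad G_\beta:=\frac{t_\beta A(t_\beta)-A(1)}{t_\beta-1},
\]
\[
J_\beta:=\big\{y:|y-\log G_\beta|\le e^{2L}\hat m^{-1/2}+(\hat me^{-\nu})^\beta\big\}.
\]

\begin{definition}[Sharp estimator]
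Let $\log\hat\gamma$ be the successive projection onto the $I_k$ with $k\in\K$ and $k\ge e^L\hat m$, in decreasing order of $k$, followed by the $J_\beta$ with $\beta\in\{1/L,2/L,\dots,L\}$, in decreasing order of $\beta$.
\end{definition}

\section{Asymptotic properties of the projection estimators}

\subsection{Consistency}\label{s:cons}

Let $\pi_j:=F(e^{j+1})-F(e^j)$ and $B_j:=\sup_{i\ge j}|\log(\pi_i/\pi_{i+1})-1/\gamma|$. If $\bar F$ is regularly varying with exponent $-1/\gamma$, then $B_j\to0$. No density is needed, so discrete data are allowed.

\begin{theorem}\label{t:shell}
Suppose that $B_j\le1/(2\gamma)$ and $N\pi_{j+2}\ge16x$. With probability at least $1-(4\gamma(x+\log N)+9)e^{-x}$, simultaneously for all $r\le N\pi_{j+2}/2$,
\[
|\tilde\alpha-1/\gamma|\le B_j+9\sqrt{x/(N\pi_{j+1})}.
\]
\end{theorem}

\begin{corollary}\label{c:shell}
Let $x=2\log\log n$ and $r=o(n)$. Then $\tilde\alpha\to1/\gamma$ in probability for every regularly varying $\bar F$ with exponent $-1/\gamma$. If moreover $B_j=O(\pi_j^\rho)$, then with probability tending to one
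\[
|\tilde\alpha-1/\gamma|=O\big((\log\log n/n)^{\rho/(2\rho+1)}+(r/n)^\rho\big).
\]
\end{corollary}

The condition $B_j=O(\pi_j^\rho)$ holds whenever $\bar F(y)=cy^{-1/\gamma}(1+O(y^{-\rho/\gamma}))$. This is the class of \cite{CK}, and it contains $\F(\rho,C)$.

\subsection{Exact minimax error}\label{s:exact}

From now on, \emph{uniformly} means uniformly over $(\rho,C)$ in any compact subset of $(0,\infty)^2$, over $F\in\F(\rho,C)$, and over the stated range of $r$.

\begin{theorem}\label{t:upper}
For every $\vep>0$, uniformly for $0\le r\le n/\log n$,
\[
\Pr_{F,r}\big(|\log(\hat\gamma/\gamma)|\le(1+\vep)\psi_n(r)\big)\to1,\qquad n\to\infty.
\]
More strongly, let $\hat\gamma^{(s)}$ be computed from $X_{(s+1)},\dots,X_{(N)}$. Then, uniformly for $0\le r\le N/\log N$,
\begin{equation}\label{e:window}
\Pr\big(|\log(\hat\gamma^{(s)}/\gamma)|\le(1+\vep)\psi_N(s)\ \text{ for all }r\le s\le2r+\log N\big)\to1.
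\end{equation}
\end{theorem}

By \eqref{e:window}, the number of missing values may depend on the sample within the stated window. This covers truncation at an unknown high threshold. In the next theorem the infima are over all estimators $T$, which may depend on all the fixed quantities in the statement.

\begin{theorem}\label{t:lower}
Fix $\vep\in(0,1)$, $C>0$, $0<\rho_-<\rho_+$, and integers $0\le r_n\le n/\log n$.

\noindent$(i)$ We have
\[
\inf_T\sup_{\rho\in[\rho_-,\rho_+]}\ \sup_{F\in\F(\rho,C)}\Pr_{F,r_n}\big(|\log(T/\gamma)|>(1-\vep)\varphi_n\big)\to1.
\]
$(ii)$ If $r_n\to\infty$, then for each fixed $\rho>0$,
\[
\liminf_{n\to\infty}\inf_T\sup_{(1-\vep)r_n\le r\le r_n}\ \sup_{F\in\F(\rho,C)}\Pr_{F,r}\big(|\log(T/\gamma)|>(1-\vep)b_\rho C(r_n/n)^\rho\big)\ge\tfrac12.
\]
$(iii)$ Let $\sup^*$ be the supremum over $\rho\in[\rho_-,\rho_+]$, $F\in\F(\rho,C)$ and $(1-\vep)r_n\le r\le r_n$. Then
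\[
\liminf_{n\to\infty}\inf_T{\sup}^*\,\Pr_{F,r}\big(|\log(T/\gamma)|>(1-\vep)\psi_n(r_n)\big)\ge\tfrac12.
\]
\end{theorem}

\begin{remark}
Suppose the second term of \eqref{e:psi} is the larger one. If $r$ were known, we could take $\hat m=m$, and \eqref{e:A} shows that $A(1)$ would have error at most $(1+o(1))C(r/n)^\rho$. Not knowing $r$ therefore costs at least the factor $b_\rho$.
\end{remark}

\subsection{The number and the size of the missing extremes}\label{s:quant}

\begin{proposition}\label{p:number}
Uniformly for $r\le n/\log n$, we have $\hat r-r=O_p(\sqrt{r+\log n}+r(r/n)^\rho)$. If $\log n\le r_n\le n/\log n$, no estimator of $r$ has error $o_p(\sqrt{r_n}+r_n(r_n/n)^\rho)$ uniformly over one class $\F(\rho,C)$ and $r_n/2\le r\le r_n$.
\end{proposition}

The size of the largest missing values, and of future extremes, is described by $Q(p)$ with $p=p_n\le1/n$. We extrapolate as in \cite{Weissman}. For $k<n-\nu$ a power of two, let
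\[
y_k:=\log V_{k+1}+\hat\gamma\log\frac{\hat m+k}{(n+\hat r)p}.
\]
Let $\log\hat Q$ be the successive projection onto the intervals with centre $y_k$ and half-width $\sqrt{\nu/(\hat m+k)}$, in decreasing order of $k$. Put
\[
\ell_n(r):=\log\frac{\max(r,n^{2\rho/(2\rho+1)})}{np}.
\]

\begin{theorem}\label{t:quant}
Let $0<p_n\le1/n$. For every $\vep>0$, uniformly for $r\le n/\log n$,
\[
\Pr_{F,r}\big(|\log(\hat Q/Q(p))|\le(1+\vep)\gamma\psi_n(r)\ell_n(r)\big)\to1.
\]
In the setting of Theorem \ref{t:lower}$(iii)$,
\[
\liminf_{n\to\infty}\inf_T{\sup}^*\,\Pr_{F,r}\big(|\log(T/Q(p))|>(1-\vep)\gamma\psi_n(r_n)\ell_n(r_n)\big)\ge\tfrac12.
\]
\end{theorem}

\subsection{Non-consecutive missing extremes}\label{s:pattern}

An \emph{$r$-deletion} is any rule, possibly randomized, that inspects $X_1,\dots,X_N$ and removes a subset of the $r$ largest values. The number removed is not revealed.

\begin{theorem}\label{t:pattern}
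$(i)$ There is an estimator $T$, using the bound $r$ but not $\rho$ or $C$, such that $\Pr(|\log(T/\gamma)|\le(1+\vep)\psi_N(r))\to1$ for every $\vep>0$, uniformly for $r\le N/\log N$ and over all $r$-deletions.

\noindent$(ii)$ Fix $\rho$, $C$, $\beta\in(0,1)$ and $\gamma_0$ interior to $\Gamma$. Let $r_N=\lfloor N^\beta\rfloor$ and $\delta_N=C(r_N/(4N))^\rho$. No estimator satisfies $\Pr(|\log(T/\gamma)|\le\delta_N/3)\to1$ both uniformly over complete samples from $\F(\rho,C)$ and uniformly over $r_N$-deletions of a Pareto sample with index $\gamma_0$.
\end{theorem}

Part $(i)$ is sharp by Theorem \ref{t:lower}. To interpret $(ii)$, take $\beta>2\rho/(2\rho+1)$ and note that a Pareto law lies in $\F(\rho',C)$ for every $\rho'>\rho$. Each of the two problems alone can then be solved with an error smaller than $\delta_N$ by a power of $N$. So if nothing is known about either the pattern or the range of the deletions, adaptation fails by a polynomial factor.

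\section{Proof of the Results}\label{s:proofs}

We write $c$ for positive constants that may change from line to line. They depend only on $u_0$, $\Gamma$ and the compact set of parameters. The first lemma underlies all the upper bounds.

\begin{lemma}\label{l:proj}
For every $\theta\in\mathbb R$ and $1\le i\le q$,
\[
|\Pi(I_1,\dots,I_q)-\theta|\le\max\Big\{\sup_{y\in I_i}|y-\theta|,\ \max_{j>i}\dist(\theta,I_j)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $a$ be the right-hand side and $I=[\theta-a,\theta+a]$. After step $i$ the current point lies in $I$. Every later $I_j$ meets $I$, so the projection onto $I_j$ maps $I$ into itself.
\end{proof}

\subsection{Proof of Consistency}

\begin{proof}[Proof of Theorem \ref{t:shell}]
Here let $N_i$ denote the counts in the complete sample. If $i$ is usable, no missing value lies in shell $i$ or $i+1$, so these two counts are observed correctly.

For $i\ge j$ we have $\pi_{i+1}\le e^{-1/(2\gamma)}\pi_i$. With $K=\lceil2\gamma(x+\log N)\rceil$, this gives $N\bar F(e^{j+K})\le e^{-x}$. By Lemma \ref{l:conc}$(i)$, outside an event of probability $(2K+7)e^{-x}$, no value exceeds $e^{j+K}$ and
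\[
|\sqrt{N_i}-\sqrt{N\pi_i}|\le\sqrt x,\qquad j\le i\le j+K+2.
\]
Then $\log(\pi_i/\pi_{i+1})\in\tilde I_i$ for every usable $i\ge j$, so $\dist(1/\gamma,\tilde I_i)\le B_j$. Further, $N_j,N_{j+1}\ge9x$ and $N_{j+2}\ge\frac9{16}N\pi_{j+2}>r$, so $j$ is usable. With $z=\sqrt{x/(N\pi_{j+1})}\le1/4$, every point of $\tilde I_j$ is within $2\log\frac{1+2z}{1-2z}\le9z$ of $\log(\pi_j/\pi_{j+1})$. Apply Lemma \ref{l:proj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:shell}]
Take the largest $j$ with $N\pi_{j+2}\ge\max(2r,k)$, where $k=\sqrt n$ for the first claim and $k=n^{2\rho/(2\rho+1)}x^{1/(2\rho+1)}$ for the second. Then $j\to\infty$ and $N\pi_j\asymp N\pi_{j+1}\asymp\max(r,k)$. The exceptional probability in Theorem \ref{t:shell} is $O(1/\log n)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

It suffices to prove \eqref{e:window}, since $N\sim n$. The tuning quantities depend on the sample size $N-s$ only through $\nu$, which takes at most two values as $s$ varies. We may therefore fix $\nu=\log N+O(1)$. Put
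\[
m_0:=r+\nu,\qquad m:=s+\nu\in[m_0,3m_0],\qquad \tau:=(m/N)^\rho,\qquad \Delta:=\hat m-m,\qquad\theta:=\log\gamma,
\]
and write $\varphi=\varphi_N$. All estimates below are uniform, also in $s$. Let $\Lambda$ denote any quantity of the form $cL^c$. Since $\nu\le m\le3N/\log N$ and $L^2\sim\log\log\log N$, for every fixed $a>0$,
\begin{equation}\label{e:slow}
\Lambda e^{-aL}\to0,\qquad e^{aL}=o(\sqrt{\log\log N}),\qquad e^{aL}(m^{-1/2}+\tau)\to0,\qquad\Lambda(m/N)^{1/L}\to0.
\end{equation}

Let $k_*$ be the least element of $\K$ that is at least $N(\varphi/C)^{1/\rho}$. The ratios of consecutive large elements of $\K$ tend to one, so by \eqref{e:psi} and \eqref{e:ab},
\begin{equation}\label{e:kstar}
C(k_*/N)^\rho\sim\varphi,\qquad k_*\varphi^2\sim\frac{(\rho+1)(2\rho+1)}{\rho^2}\log\log N,\qquad\beta_{k_*}-\rho\to0.
\end{equation}
For $k\ge\nu$ we have $\sum_{i\le k}(1-(i/k)^{\beta_k})\ge k\beta_k/(\beta_k+1)-1\ge k/(3L)$. Hence
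\begin{equation}\label{e:weights}
3L/k\ge w_{k,1}\ge\dots\ge w_{k,k}\ge0,\qquad 1/k\le\sigma_k^2\le3L/k.
\end{equation}

Write $X_{(j)}=Q(U_j)$, where $U_1<\dots<U_N$ are uniform order statistics and $U_{N+1}=1$. By R\'enyi's representation, the variables $E_j:=j\log(U_{j+1}/U_j)$ are independent standard exponentials. Set
\[
Z_j:=\frac j\gamma\log\frac{X_{(j)}}{X_{(j+1)}},\qquad S_j:=\sum_{i\le j}(E_i-1),\qquad W_k(m):=\sum_{i\le k}w_{k,i}(E_{m+i}-1).
\]

\begin{lemma}\label{l:good}
With probability tending to one, the following hold.

\noindent$(a)$ $U_{j+1}\le(1+1/L)j/N$ for $\nu\le j\le N$.

\noindent$(b)$ $|S_j|\le L\sqrt{m_0}\,(j/m_0)^{2/3}$ for $m_0\le j\le N$.

\noindent$(c)$ $|W_k(m)|\le(\lambda-1)\sigma_k$ for all $m\in[m_0,3m_0]$ and all $k\in\K$ with $k\ge e^Lm_0/2$. If $k_*$ is such a $k$, then also $|W_{k_*}(m)|\le(L+1)\sigma_{k_*}$.
\end{lemma}

\begin{proof}
The event $U_{j+1}>u$ says that a binomial variable with parameters $N$ and $u$ is at most $j$. By Lemma \ref{l:conc}$(i)$, $(a)$ fails with probability at most $2\sum_{j\ge\nu}e^{-j/(9L^2)}\to0$. By Kolmogorov's inequality on the blocks $[2^im_0,2^{i+1}m_0]$, $(b)$ fails with probability at most $L^{-2}\sum_{i\ge0}2^{1-i/3}\to0$.

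For $(c)$, first take $m=m_0$ and apply Lemma \ref{l:conc}$(ii)$ with $x=\log(L^2\nu)$. Here $\sqrt{2x}=\sqrt{2\log\nu}+o(1)$, and $w_{k,1}x=o(\sigma_k)$ by \eqref{e:weights}. As $|\K|\le L\nu$, outside probability $2/L$ we have $|W_k(m_0)|\le(\lambda-2)\sigma_k$ for all the $k$ in question. Chebyshev's inequality gives $|W_{k_*}(m_0)|\le L\sigma_{k_*}$ outside probability $L^{-2}$.

To vary $m$, put $w_{k,k+1}=0$ and write $W_k(m)=\sum_{i\le k}(w_{k,i}-w_{k,i+1})(S_{m+i}-S_m)$. Doob's inequality gives $\E\max_m|S_{m+i}-S_{m_0+i}|\le c\sqrt{m_0}$ for each $i\ge0$. Therefore $\E\max_m|W_k(m)-W_k(m_0)|\le cL\sqrt{m_0}/k$. By Markov's inequality, this maximum exceeds $\sigma_k$ for some $k$ in question with probability at most $\sum_kcL\sqrt{m_0/k}\le cL^2e^{-L/2}\to0$.
\end{proof}

We work on this event from now on. Since $Z_j=j\int_{U_j}^{U_{j+1}}(1+\eta(u))\,du/u$, part $(a)$ gives
\begin{equation}\label{e:Z}
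|Z_j-E_j|\le(1+o(1))C(j/N)^\rho E_j,\qquad\nu\le j\le u_0N/3.
\end{equation}
Also, by \eqref{e:pilot},
\begin{equation}\label{e:Zhat}
\hat Z_i=\gamma Z_{m+i}\Big(1+\frac\Delta{m+i}\Big).
\end{equation}

\begin{lemma}\label{l:pilot}
We have $|\Delta|\le c(L\sqrt m+m\tau)$.
\end{lemma}

\begin{proof}
Let $\omega=Lm^{-1/2}+\tau$, which tends to zero. For $i\le e^{3/\gamma}m$, summation by parts, $(b)$ and \eqref{e:Z} give
\[
\log\frac{V_1}{V_{i+1}}=\gamma\sum_{j=m+1}^{m+i}\frac{Z_j}j=\gamma\log\Big(1+\frac im\Big)+O(\omega).
\]
The numbers $M_1$ and $M_1+M_2$ are the first $i$ at which the left-hand side reaches $1$ and $2$. With $z=e^{1/\gamma}$, it follows that $M_1/m=z-1+O(\omega)$ and $M_2/m=z(z-1)+O(\omega)$. Hence $\hat m/m=1+O(\omega)$.
\end{proof}

\begin{lemma}\label{l:edge}
For $1/L\le\beta\le L$ we have $\Phi_\rho(t_\beta)\le\Lambda$ and
\begin{equation}\label{e:G}
|\log G_\beta-\theta|\le(1+o(1))C\tau\Phi_\rho(t_\beta)+\Lambda e^Lm^{-1/2}.
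\end{equation}
Consequently,
\begin{equation}\label{e:distJ}
\dist(\theta,J_\beta)\le\big[(1+o(1))C\tau\Phi_\rho(t_\beta)-(\hat me^{-\nu})^\beta\big]_+.
\end{equation}
\end{lemma}

\begin{proof}
We have $1+1/L<t_\beta<1+2L$, which gives the first claim. Let $1\le t\le1+2L$. By Lemma \ref{l:pilot} and \eqref{e:slow}, the $l$ true ranks entering $A(t)$ satisfy $j=tm(1+O(e^{-L}))$. Let $\bar E$ and $\bar Z$ be the averages of $E_j$ and $Z_j$ over these ranks. Then $|\bar E-1|\le\Lambda e^Lm^{-1/2}$ by $(b)$, and $|\bar Z-\bar E|\le(1+o(1))Ct^\rho\tau$ by \eqref{e:Z}. In particular $\bar Z=1+O(e^{-L})$. As $Z_j\ge0$, \eqref{e:Zhat} gives
\[
\frac{A(t)}\gamma=\bar Z+\frac\Delta{tm}\big(1+O(e^{-L})\big).
\]
Using Lemma \ref{l:pilot} again,
\begin{equation}\label{e:A}
\Big|\frac{A(t)}\gamma-1-\frac\Delta{tm}\Big|\le(1+o(1))Ct^\rho\tau+\Lambda e^Lm^{-1/2}.
\end{equation}
The terms in $\Delta$ cancel in $t_\beta A(t_\beta)-A(1)$. Thus $|G_\beta/\gamma-1|$ obeys the bound in \eqref{e:G}. That bound tends to zero, so we may pass to logarithms. Finally, $\Lambda e^Lm^{-1/2}\le e^{2L}\hat m^{-1/2}$ for large $N$, which yields \eqref{e:distJ}.
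\end{proof}

\begin{lemma}\label{l:kernel}
Suppose $k_*>e^{2L}m$. Then $\dist(\theta,I_k)\le(1+o(1))\varphi$ for all $k\in\K$ with $e^L\hat m\le k\le k_*$, and $\sup_{y\in I_{k_*}}|y-\theta|\le(1+o(1))\varphi$.
\end{lemma}

\begin{proof}
Note that $\tau\le ce^{-2\rho L}\varphi$ by \eqref{e:kstar}, and that $k\ge e^Lm/2$. By \eqref{e:Zhat}, $H_k/\gamma-1=W_k(m)+D_k+R_k$, where
\[
D_k:=\sum_{i\le k}w_{k,i}(Z_{m+i}-E_{m+i}),\qquad R_k:=\Delta\sum_{i\le k}w_{k,i}\frac{Z_{m+i}}{m+i}.
\]
In this range $Z_j\le2E_j$. By $(b)$, $E_1+\dots+E_j\le2j$ for $j\ge m_0$, so splitting into dyadic blocks gives $\sum_{i\le k}Z_{m+i}/(m+i)\le c\log(k/m)$. Lemma \ref{l:pilot}, \eqref{e:weights} and \eqref{e:slow} now give
\[
|R_k|\le\Lambda(\sqrt m+m\tau)\frac{\log(k/m)}k=o(\sigma_k)+o(\varphi).
\]
Next, $\lambda^2\sigma_k\le\lambda^2\sqrt{3L/\nu}\to0$, so $W_k(m)\to0$ by $(c)$. By \eqref{e:Z} and \eqref{e:kstar},
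\[
|D_k|\le(1+o(1))C\big((m+k_*)/N\big)^\rho(1+W_k(m))=(1+o(1))\varphi.
\]
Replacing $H_k/\gamma-1$ by $\log(H_k/\gamma)$ changes it by $O(\lambda^2\sigma_k^2+\varphi^2)=o(\sigma_k)+o(\varphi)$. Thus
\begin{equation}\label{e:H}
|\log H_k-\theta|\le|W_k(m)|+|D_k|+o(\sigma_k)+o(\varphi),
\end{equation}
and the first claim follows from $(c)$.

Now let $k=k_*$ and $f(x)=\frac{\rho+1}\rho(1-x^\rho)$. By \eqref{e:kstar}, $kw_{k,i}=f(i/k)+o(1)$ uniformly in $i$. Hence $k\sigma_k^2=\int_0^1f^2+o(1)=\frac{2(\rho+1)}{2\rho+1}+o(1)$. Since $\lambda^2\sim2\log\log N$, \eqref{e:kstar} gives
\[
\lambda\sigma_k\sim\frac{2\rho}{2\rho+1}\varphi.
\]
As $L=o(\lambda)$, part $(c)$ gives $W_k(m)=o(\varphi)$. By $(b)$, $\max_{i\le k}|S_{m+i}-S_m|=o(k)$. Also $m/k\to0$, and $x^\rho f(x)$ has uniformly bounded variation. Therefore \eqref{e:Z} and summation by parts give
\[
|D_k|\le(1+o(1))\frac\varphi k\sum_{i\le k}\big[(i/k)^\rho f(i/k)+o(1)\big]E_{m+i}\sim\varphi\int_0^1x^\rho f(x)\,dx=\frac\varphi{2\rho+1}.
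\]
Adding the half-width $\lambda\sigma_k$ to \eqref{e:H} proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
\emph{Case 1: $k_*>e^{2L}m$.} Then $I_{k_*}$ is in the list. By Lemma \ref{l:edge}, every edge interval satisfies $\dist(\theta,J_\beta)\le\Lambda\tau\le\Lambda e^{-2\rho L}\varphi=o(\varphi)$. Lemma \ref{l:proj} applied at $I_{k_*}$, together with Lemma \ref{l:kernel}, bounds the error by $(1+o(1))\varphi$.

\emph{Case 2: $k_*\le e^{2L}m$.} Then $m$ exceeds a power of $N$, so $m\sim s$. Moreover, $e^{2L}m^{-1/2}\le e^{3L}k_*^{-1/2}=o(\varphi)$ by \eqref{e:slow} and \eqref{e:kstar}. Let $\beta_*$ be the least multiple of $1/L$ that is at least $\rho+1/L$. By continuity, $\Phi_\rho(t_\beta)=b_\rho+o(1)$ when $|\beta-\rho|\le2/L$. Also $(\hat me^{-\nu})^{\beta_*}\le c\tau(m/N)^{1/L}=o(\tau)$. So \eqref{e:G} gives
\[
\sup_{y\in J_{\beta_*}}|y-\theta|\le(1+o(1))b_\rho C\tau+o(\varphi).
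\]
The later intervals are the $J_\beta$ with $\beta<\beta_*$. If $\beta\ge\rho-1/L$, then $\dist(\theta,J_\beta)\le(1+o(1))b_\rho C\tau$ by \eqref{e:distJ}. If $\beta<\rho-1/L$, then $(\hat me^{-\nu})^\beta\ge c\tau(N/m)^{1/L}$. This exceeds $\Lambda\tau$ by \eqref{e:slow}, so $\theta\in J_\beta$. Lemma \ref{l:proj} applied at $J_{\beta_*}$ bounds the error by $(1+o(1))\psi_N(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

Fix $\gamma_0$ in the interior of $\Gamma$, and put $\kappa=1-\vep/2$.

\begin{proof}[Proof of $(i)$]
We may reveal the complete sample of size $N=n+r_n\sim n$. Let $F_0$ be the Pareto law under which $Y=\gamma_0^{-1}\log X$ is standard exponential. For $\rho\in[\rho_-,\rho_+]$, put
\[
\delta=\kappa\varphi_n,\qquad h=(\delta/C)^{1/\rho},\qquad y_h=\log(1/h),
\]
and let $F_\rho$ be the law under which $Y$ has hazard rate
\[
\chi(y)=\frac{1-\delta}{1-\delta e^{-\rho(y-y_h)_+}}\in[1-\delta,1],\qquad y\ge0.
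\]
At the level $u=\Pr(Y>y)\ge e^{-y}$, the local index of $F_\rho$ is $\gamma_0/\chi(y)$. So $\gamma(F_\rho)=\gamma_0/(1-\delta)$ and $|\eta(u)|=C\min(h,e^{-y})^\rho\le Cu^\rho$. Thus $F_\rho\in\F(\rho,C)$ for large $n$.

The log-likelihood ratio of one observation is $\mathcal L=\log\chi(Y)+\int_0^Y(1-\chi)$. It vanishes if $Y\le y_h$, and otherwise $|\mathcal L|\le\delta(2+Y-y_h)$. Under $F_\rho$ we have $\Pr(Y>y_h+z)\le he^{-(1-\delta)z}$ for $z\ge0$, so $\E\mathcal L^2\le ch\delta^2$. Using $\chi\log\chi+1-\chi\le(1-\chi)^2/(2\chi)$, we also get
\begin{align*}
\E\mathcal L&=\int_0^\infty\Pr(Y>y)\,(\chi\log\chi+1-\chi)(y)\,dy\\
&\le\frac{h\delta^2}{2(1-\delta)^3}\int_0^\infty e^{-(1-\delta)z}(1-e^{-\rho z})^2\,dz\sim\frac{\rho^2h\delta^2}{(\rho+1)(2\rho+1)}=\kappa^{2+1/\rho}\frac{\log\log n}n.
\end{align*}
The log-likelihood ratio of the whole sample therefore has mean at most $(\kappa^2+o(1))\log\log n$ and variance $O(\log\log n)$. By Chebyshev's inequality it exceeds $\kappa\log\log n$ with probability $o(1)$. Hence, uniformly in $\rho$ and in the event $\mathcal A$,
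\begin{equation}\label{e:change}
\Pr_{F_\rho}(\mathcal A)\le(\log n)^\kappa\,\Pr_{F_0}(\mathcal A)+o(1).
\end{equation}

The quantity $\varphi_n$ is continuous in $\rho$, and its values at $\rho_-$ and $\rho_+$ differ by a power of $n$. So for any fixed $K>4/\vep$ we can choose $M\asymp\log n$ points $\rho_i$ at which the values of $\varphi_n$ differ pairwise by a factor of at least $K$. Let $\mathcal A_i$ be the event that $|\log(T/\gamma(F_{\rho_i}))|\le(1-\vep)\varphi_n$, with $\varphi_n$ evaluated at $\rho_i$. On $\mathcal A_i$ we have $\log(T/\gamma_0)\in[\vep\varphi_n/2,2\varphi_n]$, so these events are disjoint. One of them has $\Pr_{F_0}(\mathcal A_i)\le1/M$. By \eqref{e:change}, $\Pr_{F_{\rho_i}}(\mathcal A_i)\to0$, uniformly in $T$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Write $b=b_\rho$ and $h=r_n/n$. For $t\ge1$,
\[
-t^\rho\le-1\le b-\frac{b+1}t\le t^\rho,
\]
where the last inequality restates $b(t-1)\le t^{\rho+1}+1$. By continuity there are $\vep'\in(0,\vep/2)$ and $\kappa'<1$ such that
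\begin{equation}\label{e:cheb}
\kappa\Big|b-\frac{b+1}t\Big|\le\kappa't^\rho,\qquad t\ge1-2\vep'.
\end{equation}
Define
\[
\delta=\kappa bCh^\rho,\quad\xi=2\kappa(b+1)Ch^{\rho+1},\quad u'=(1-2\vep')h,\quad\zeta(u)=\delta-\tfrac12\log(1+\xi/u),\quad\gamma_1=\gamma_0e^{2\delta}.
\]
For $u=th\ge u'$ and large $n$, \eqref{e:cheb} gives
\begin{equation}\label{e:member}
|e^{\pm\zeta(u)}-1|=\kappa Ch^\rho\Big|b-\frac{b+1}t\Big|+O(h^{2\rho})\le Cu^\rho.
\end{equation}

\emph{The two distributions.} Let $F_0$ now be the law with lower endpoint $1$ whose local index $g_0(u)$ equals $\gamma_0e^{\zeta(u)}$ for $u\ge u'$ and $\gamma_0$ for $u<u'$. Write $Q_i(u)=F_i^{\leftarrow}(1-u)$. Let $F_1=F_0/(1+\xi)$ up to the point $Q_0(u')$, and continue $F_1$ beyond it with an exact Pareto tail of index $\gamma_1$.

A level $u\ge u'$ of $\bar F_0$ corresponds to the level $v=(u+\xi)/(1+\xi)\ge u$ of $\bar F_1$. Since $dv/v=du/(u+\xi)$, the local index of $F_1$ at $v$ is
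\[
g_0(u)(1+\xi/u)=\gamma_1e^{-\zeta(u)}.
\]
By \eqref{e:member}, both laws lie in $\F(\rho,C)$, with indices $\gamma_0$ and $\gamma_1$.

\emph{The two samples.} Let $r^0=\lceil(1-\vep')r_n\rceil$ and $r^1=r^0+\lceil\xi(n+r^0)\rceil$. Then $r^1\sim r^0$, and both lie in $[(1-\vep)r_n,r_n]$ for large $n$. Let $\mathbf W_0$ consist of the $n$ smallest of $n+r^0$ independent uniform variables. Let $\mathbf W_1$ be $1+\xi$ times the $n$ smallest of $n+r^1$ such variables. By the quantile transform, the data under $\Pr_{F_i,r^i}$ can be realized so that they equal $F_0^\leftarrow(\mathbf W_i)$ whenever $\max\mathbf W_i\le1-u'$.

Given its maximum, the rest of either vector is an ordered uniform sample below that maximum. So the total variation distance between the laws of $\mathbf W_0$ and $\mathbf W_1$ equals that between the laws of their maxima. We have
\[
\frac{(1+\xi)n}{n+r^1}=\frac n{n+r^0}+O(1/n).
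\]
By Lemma \ref{l:beta}, both maxima, centred at $n/(n+r^0)$ and divided by $\sqrt{r^0}/n$, converge in total variation to $N(0,1)$. Also $1-u'-n/(n+r^0)\sim\vep'h$, which is of larger order than $\sqrt{r^0}/n$. So both maxima are at most $1-u'$ with probability tending to one. Therefore
\begin{equation}\label{e:TV}
d_{\mathrm{TV}}(\Pr_{F_0,r^0},\Pr_{F_1,r^1})\to0.
\end{equation}
Since $\log(\gamma_1/\gamma_0)=2\delta>2(1-\vep)bCh^\rho$, the two events on which $T$ succeeds are disjoint. Their probabilities under the respective laws sum to at most $1+o(1)$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
Let $\rho'=(\rho_-+\rho_+)/2$. Passing to subsequences, we may assume that the inequality $r_n\le n^{2\rho'/(2\rho'+1)}$ either always holds or always fails. In the first case $\psi_n(r_n)=\varphi_n$ for all $\rho\in[\rho',\rho_+]$ and large $n$, and we apply $(i)$ on this interval. In the second case the other term of \eqref{e:psi} is eventually the larger at $\rho=\rho_-$, and we apply $(ii)$.
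\end{proof}

\subsection{Proof of the results in Sections \ref{s:quant} and \ref{s:pattern}}

\begin{proof}[Proof of Proposition \ref{p:number}]
If $L$ is replaced by a constant $K$ in Lemma \ref{l:good}$(b)$, that bound holds with probability at least $1-c/K^2$. Lemma \ref{l:pilot} then holds with $K$ in place of $L$, which gives the upper bound.

For the lower bound, the two laws in \eqref{e:TV}, built with $\vep=1/2$, have $r^1-r^0\ge cr_n(r_n/n)^\rho$. Next, compare $r_n$ and $r_n-\lceil\sqrt{r_n}\rceil$ missing values under one Pareto law. By the same reduction to the maximum, the total variation distance tends to that between $N(0,1)$ and $N(1,1)$, which is less than one. For each $n$, use the pair with the larger separation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quant}]
Write $\psi=\psi_n(r)$ and $\ell=\ell_n(r)$, and note that $\ell\ge c\nu$. Let $k_0$ be the least power of two exceeding $n^{2\rho/(2\rho+1)}$. Consider the $O(\nu)$ ranks $j=m+k$ with $k\le k_0$ a power of two. They satisfy $(j/N)^\rho\le c\psi$ and $0\le\log(j/(np))\le\ell+c$. By Lemma \ref{l:conc}$(i)$, outside probability $O(\nu e^{-c\sqrt\nu})$ they also satisfy $|NU_{j+1}-j|\le\nu^{1/4}\sqrt j$. By Definition \ref{d:class},
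\[
\log Q(p)=\log V_{k+1}+\gamma\log(U_{j+1}/p)+O((j/N)^\rho).
\]
As $\hat m+k=j+\Delta$ and $n+\hat r=N+\Delta$, this gives
\[
y_k-\log Q(p)=(\hat\gamma-\gamma)\log\frac{j+\Delta}{(N+\Delta)p}+\gamma\log\frac{j+\Delta}{(N+\Delta)U_{j+1}}+O(\psi).
\]
By Theorem \ref{t:upper} and Lemma \ref{l:pilot},
\[
|y_k-\log Q(p)|\le(1+o_p(1))\gamma\psi\ell+c\nu^{1/4}j^{-1/2}.
\]
The last term is smaller than the half-width of the $k$th interval. At $k_0$ that half-width is at most $c\sqrt\nu\,\psi=o(\psi\ell)$. Lemma \ref{l:proj} proves the upper bound.

For the lower bound, split into the two cases in the proof of Theorem \ref{t:lower}$(iii)$. In the first case use the laws $F_\rho$. The point $y=\gamma_0^{-1}\log Q_\rho(p)$ solves $\int_0^y\chi=\log(1/p)$. Since $\delta(1-e^{-\rho z})\le1-\chi(y_h+z)\le\delta$, we get $y-\log(1/p)=\delta(y-y_h+O(1))$. Hence, uniformly in $\rho$,
\[
\log\frac{Q_\rho(p)}{Q_0(p)}\sim\gamma_0\delta\log(h/p)\sim\kappa\gamma_0\varphi_n\ell_n(r_n).
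\]
The factor $\ell_n(r_n)$ varies with $\rho$ only by a bounded ratio. So the success events are again disjoint if $K$ is large enough, and \eqref{e:change} applies.

In the second case use the pair in \eqref{e:TV}. Both laws are exactly Pareto beyond $Q_0(u')$, where $\bar F_1\ge\bar F_0$, and $p<u'$. Therefore
\[
\log\frac{Q_1(p)}{Q_0(p)}\ge(\gamma_1-\gamma_0)\log(u'/p)\sim2\kappa\gamma_0\psi_n(r_n)\ell_n(r_n),
\]
and the two success events are disjoint for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pattern}]
$(i)$ Let $D\le r$ be the number of deleted values. If we discard the $q$ largest observed values, with $q\ge r-D$, then exactly $X_{(D+q+1)},\dots,X_{(N)}$ remain.

First take $q=r$, and compute $\hat m$, $\hat r$ and $L$ from what remains. Lemma \ref{l:pilot} holds simultaneously for $r\le s\le2r$, so $|\hat r-(r+D)|\le\hat m/L$ with probability tending to one. Now return to the observed data, take
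\[
q=\min\big\{r,\ \lceil(2r-\hat r+\hat m/L)_+\rceil\big\},
\]
and let $T$ be $\hat\gamma$ computed from what remains. Then $q\ge r-D$, and $s=D+q$ satisfies $r\le s\le\min(2r,r+2\hat m/L+1)$. If $r\ge\log N$, this gives $s\sim r$. Otherwise $\psi_N(s)=\varphi_N$. In both cases $\psi_N(s)\sim\psi_N(r)$, and \eqref{e:window} applies.

$(ii)$ Write $\delta=\delta_N$ and $h=r_N/(2N)$. In a Pareto sample with index $\gamma_0$, keep each point independently with probability $\min(1,u/h)^\delta$, where $u$ is its survival probability. With probability tending to one, fewer than $r_N$ points have $u<h$. So the thinning agrees with an $r_N$-deletion outside an event of vanishing probability.

Given their number $N'$, the retained points form a complete sample from a law $G$. Its survival function is $v(u)=z^{-1}\int_0^u\min(1,s/h)^\delta\,ds$, where $z\le1$ is a normalizing constant, and its local index is $\gamma_0v(u)/(uv'(u))$. For $u<h$ the local index equals $\gamma_0/(1+\delta)$. For $u\ge h$ it lies in $[\gamma_0/(1+\delta),\gamma_0]$, and there $v\ge h/2$, so $|\eta|\le\delta\le Cv^\rho$. Thus $G\in\F(\rho,C)$, with index $\gamma_0/(1+\delta)$.

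Since $N'/N\to1$ in probability, the two requirements would place $\log T$ within $(1+o(1))\delta/3$ of both $\log\gamma_0$ and $\log\gamma_0-\log(1+\delta)$, with probability tending to one. This is impossible.
\end{proof}

\appendix
\section{Technical Tools}

The following facts are standard.

\begin{lemma}\label{l:conc}
Let $x>0$.

\noindent$(i)$ If $B$ is binomial with mean $\mu$, then $\Pr(|\sqrt B-\sqrt\mu|\ge\sqrt x)\le2e^{-x}$.

\noindent$(ii)$ If the $E_i$ are independent standard exponentials, $0\le w_i\le w$ and $\sigma^2=\sum w_i^2$, then
\[
\Pr\Big(\Big|\sum w_i(E_i-1)\Big|>\sigma\sqrt{2x}+wx\Big)\le2e^{-x}.
\]
\end{lemma}

\begin{proof}
For $(i)$, Chernoff's bound for either tail at a point $y$ has exponent at least $y\log(y/\mu)-y+\mu\ge(\sqrt y-\sqrt\mu)^2$. For $(ii)$, the logarithm of the moment generating function at $t$ is at most $t^2\sigma^2/(2(1-|t|w))$ for $|t|<1/w$. The claim is then the sub-gamma tail bound of \cite[Section 2.4]{BLM}.
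\end{proof}

\begin{lemma}\label{l:beta}
Let $r\to\infty$ with $r=o(n)$, and let $W$ be the $n$th smallest of $n+r$ independent uniform variables. Then $(n/\sqrt r)\,(W-n/(n+r))$ converges to $N(0,1)$ in total variation.
\end{lemma}

\begin{proof}
The density of $W$ is $\frac{(n+r)!}{(n-1)!\,r!}w^{n-1}(1-w)^r$. By Stirling's formula, the density of the standardized variable converges pointwise to the standard normal density. Scheff\'e's lemma completes the proof.
\end{proof}

\end{document}
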